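\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dc}{\rho^{\mathrm{Conv}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ks}{K^{\mathrm s}}
\newcommand{\Kf}{K^{\mathrm f}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks[2]
\title{Sharp Gaussian approximation for two-timescale\\ stochastic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

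\begin{document}
\maketitle

\begin{abstract}
We determine the rates in the central limit theorems for two-timescale
stochastic approximation with step sizes of order $k^{-a}$ and $k^{-b}$,
$0<a<b\le1$. The recursion may be nonlinear and is driven by a uniformly
ergodic Markov chain. Over convex sets, the Polyak--Ruppert average is
within $O(n^{-1/2})$ of the Gaussian law with the same mean and covariance
whenever $b<1$. For each last iterate the error is of the order of the
square root of its step size. For the limiting Gaussian laws we find the
exact worst-case order as a function of $(a,b)$. For linear recursions
this raises the best known exponent from $1/4$ to $1/2$ with independent
observations and from $1/6$ to $1/4$ with Markov observations. Neither
exponent can be improved.
\end{abstract}

\section{Introduction}\label{sec:intro}

Borkar \cite{borkar} studied stochastic approximation for two coupled
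equations whose unknowns are updated at different speeds. Let $\pi$ be the
stationary law of the observations $(Z_k)$ and let $H=(f,g)$ be a noisy
response. The aim is to find
$u^\star=(x^\star,y^\star)\in\R^{d_1}\times\R^{d_2}$ such that
\[
 h(u^\star)=0,\qquad h(u)=\int H(u,z)\,\pi(dz).
\]
Two-timescale stochastic approximation (TTSA) takes a deterministic
$u_0=(x_0,y_0)$ and computes $u_k=(x_k,y_k)$ by
\begin{equation}\label{eq:ttsa}
 x_k=x_{k-1}-\beta_kf(u_{k-1},Z_k),\qquad
 y_k=y_{k-1}-\alpha_kg(u_{k-1},Z_k).
\end{equation}
Here $\alpha_k\asymp k^{-a}$ and $\beta_k\asymp k^{-b}$ with $a<b$, so
$x_k$ is the slow iterate and $y_k$ the fast one. The gradient temporal
difference methods of Sutton et al.\ \cite{sutton} have this form.

Konda and Tsitsiklis \cite{kt} proved asymptotic normality of the slow
iterate for linear recursions. Mokkadem and Pelletier \cite{mp} treated
nonlinear recursions and the average $\bar u_n=n^{-1}\sum_{k=1}^nu_k$.
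Under suitable conditions,
\begin{equation}\label{eq:clt}
 \frac{x_n-x^\star}{\sqrt{\beta_n}}\xrightarrow{\rm d}\N(0,\Sigma^{\rm s}),\quad
 \frac{y_n-y^\star}{\sqrt{\alpha_n}}\xrightarrow{\rm d}\N(0,\Sigma^{\rm f}),\quad
 \sqrt n(\bar u_n-u^\star)\xrightarrow{\rm d}\N(0,\Sigma^{\rm a}),
\end{equation}
with the matrices defined in \eqref{eq:targets}. Hu et al.\ \cite{hu}
extended the limit theorem for the iterates to Markov noise.

Rates in \eqref{eq:clt} have been obtained for linear TTSA. Kong et al.\
\cite{kong} bounded the Wasserstein distance for the average under
martingale noise. Butyrin et al.\ \cite{tts} bounded the convex distance
for the slow iterate and for its average. After the exponents are tuned,
their bounds have order $n^{-1/4}$ for martingale noise and $n^{-1/6}$ for
Markov noise, up to logarithms. This left open the true orders in the
linear case, as well as the rates for nonlinear recursions.

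These proofs split the error into a martingale and a remainder, and pay
for the size of the remainder. With random coefficients the remainder
contains the noise multiplied by the fast error. Its size relative to the
martingale is therefore of order $n^{-a/2}$ even for independent
observations. A faster rate requires a normal approximation that keeps
this term inside the statistic.

\paragraph{Main contributions.}
We find the worst-case rate in each of the three limit theorems
\eqref{eq:clt}, for nonlinear TTSA with Markov noise. When the Gaussian
law has the mean and covariance of the estimator, the errors are
$O(\sqrt{\beta_n})$, $O(\sqrt{\alpha_n})$ and $O(n^{-1/2})$
(Theorem~\ref{thm:finite}). This holds even when $a$ is so small that
\eqref{eq:clt} fails because of the bias. Theorem~\ref{thm:limit} gives
the rates at the limiting laws, and Proposition~\ref{prop:sharp} shows
that each bound is attained for every pair $(a,b)$. For the slow iterate
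the best order is $n^{-1/2}$ for linear recursions with independent
observations, and $n^{-1/4}$ in general. We also obtain confidence
intervals with coverage error $O(n^{-1/2})$ in the general case.

The method comes from the work of Butyrin, Moulines, Naumov and Samsonov
\cite{bmns} on i.i.d.\ linear recursions with one timescale. They regard
the average as a function of independent inputs and estimate the effect of
replacing one or two of them. The covariance identity of Chatterjee
\cite{chatterjee} and the Stein bound of Fang and R\"ollin \cite{fr} then
give the rate $n^{-1/2}$. That argument needs almost sure bounds on the
differences, which \cite{bmns} obtains by truncating an expansion. In our
setting a replacement disturbs the chain for an unbounded time, so we use
a moment version of their criterion (Lemma~\ref{lem:normal}). The estimate
specific to two timescales is Lemma~\ref{lem:response}. It shows that a
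perturbation at time $j$ moves the slow iterate by only $O(\beta_j)$ in
every $L^p$, although it moves the fast iterate by order $\alpha_j$.

\paragraph{Related work.}
Mean squared errors of TTSA were bounded by Kaledin et al.\ \cite{kaledin}
in the linear case, and by Doan \cite{doan}, Han et al.\ \cite{han} and
Chandak \cite{chandak} in the nonlinear case. Madhusudanarao and Singh
\cite{ms} expanded the stationary bias for constant step sizes. With one
timescale, Zhang and Xie \cite{zx} proved sharp Wasserstein rates at the
limiting Gaussian laws. Their bias and covariance terms have counterparts
in Theorem~\ref{thm:limit}. Cai et al.\ \cite{cqz} obtained order
$n^{-a/2}$ for a bias-corrected scalar average with Markov noise and steps
$k^{-a}$. Convex-distance bounds in terms of unbounded first and second
differences are due to Schulte and Yukich \cite{sy} for Poisson
functionals and to Kasprzak and Peccati \cite{kp} for independent inputs.
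Lemma~\ref{lem:normal} is a variant of these bounds.

\paragraph{Notation.}
We use $\|\cdot\|$ for Euclidean and operator norms and put
$\|Y\|_p=(\E\|Y\|^p)^{1/p}$. In a matrix product, later indices stand to
the left. The convex distance $\dc(Y,\nu)$ is the supremum of
$|\Pp(Y\in\mathcal C)-\nu(\mathcal C)|$ over convex Borel sets
$\mathcal C$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not
depend on $n$ or on other time indices, and $a_n\ll b_n$ means
$a_n/b_n\to0$. A \emph{kernel} is a nonnegative array $K(j,k)$,
$j,k\ge1$. Kernels are multiplied as matrices. We call a kernel
\emph{admissible} if its row sums and column sums are bounded. Sums and
products of admissible kernels are admissible. By Schur's test, an
admissible kernel is a bounded operator on $\ell^2$.

\section{Main results}\label{sec:main}

Only $n$ varies in the statements below. Constants may depend on the
dimensions, the chain, $H$, $u_0$ and the step-size parameters. We shift
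the origin so that $u^\star=0$.

\subsection{Assumptions}

\paragraph{A1.} $(Z_k)_{k\ge0}$ is a Markov chain on a standard Borel
space with an arbitrary initial law. Its transition kernel $\mathsf P$ is
uniformly ergodic: $\sup_z\|\mathsf P^k(z,\cdot)-\pi\|_{\rm TV}\to0$.

\paragraph{A2.} $H$ is measurable, $h(0)=0$, and
$\|H(u,z)\|\le C(1+\|u\|)^C$. On a fixed neighborhood of $0$, the map
$H(\cdot,z)$ is $C^2$ with first and second derivatives bounded uniformly
in $z$. Put $\varepsilon(z)=H(0,z)$, $A(z)=\nabla_uH(0,z)$ and
\[
 \bar A=\int A(z)\,\pi(dz)=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},
 \qquad \Lambda=A_{11}-A_{12}A_{22}^{-1}A_{21}.
\]
The matrices $-A_{22}$ and $-\Lambda$ are Hurwitz. We denote by
$\mu_*>0$ and $\lambda_*>0$ the smallest real parts of the eigenvalues of
$A_{22}$ and $\Lambda$, respectively.

\paragraph{A3.} For some $c_\alpha,c_\beta>0$ and $k_0\ge0$,
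\begin{equation}\label{eq:steps}
 \alpha_k=c_\alpha(k+k_0)^{-a},\qquad \beta_k=c_\beta(k+k_0)^{-b},\qquad 0<a<b\le1 .
\end{equation}
Set $\iota=0$ if $b<1$ and $\iota=1/c_\beta$ if $b=1$. We require
$\lambda_*>\iota$.

\paragraph{A4.} There is $\kappa>0$ such that $\|u_k\|_p=O(k^{-\kappa})$
for every $p\ge2$.

\medskip
Apart from the growth bound, A2 is local, and A4 only ensures that the
iterates approach this particular root. We call the model \emph{linear} if
$H(u,z)=\varepsilon(z)+A(z)u$. For linear models A4 follows from A1--A3.
For nonlinear models it follows from the usual Lipschitz and strong
monotonicity conditions. Both facts are proved in Appendix~\ref{app:moments}.
We do not treat transition kernels that depend on the iterates, or
harmonic steps with $c_\beta\lambda_*\le1$.

\subsection{Upper and lower bounds}

Write $\varepsilon_k=\varepsilon(Z_k)$. Let
$\Gamma=\sum_{l\in\mathbb Z}\E_\pi[\varepsilon_0\varepsilon_l^\top]$ be
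the long-run covariance for the stationary chain, let $\Gamma_{22}$ be its
fast block, and put $\Pi=(I,\,-A_{12}A_{22}^{-1})$. The limiting
covariances are determined by
\begin{equation}\label{eq:targets}
\begin{gathered}
 \Lambda\Sigma^{\rm s}+\Sigma^{\rm s}\Lambda^\top-\iota\Sigma^{\rm s}=\Pi\Gamma\Pi^\top,\qquad
 A_{22}\Sigma^{\rm f}+\Sigma^{\rm f}A_{22}^\top=\Gamma_{22},\\
 \Sigma^{\rm a}=\bar A^{-1}\Gamma\bar A^{-\top}.
\end{gathered}
\end{equation}
Fix a matrix $J$, which selects the contrasts of interest, and fix one row
of the following table.
\[
\begin{array}{lcccc}
\toprule
 &T_n&\Sigma&\delta_n&\tau_n\\ \midrule
 \text{slow iterate}&Jx_n/\delta_n&J\Sigma^{\rm s}J^\top&\sqrt{\beta_n}
   &\beta_n/\alpha_n+\one_{\{b<1\}}/(n\beta_n)\\
 \text{fast iterate}&Jy_n/\delta_n&J\Sigma^{\rm f}J^\top&\sqrt{\alpha_n}&\beta_n/\alpha_n\\
 \text{average }(b<1)&J\bar u_n/\delta_n&J\Sigma^{\rm a}J^\top&n^{-1/2}&1/(n\beta_n)\\
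\bottomrule
\end{array}
\]

\begin{theorem}\label{thm:finite}
Assume A1--A4 and $\Sigma\succ0$. Then $\Cov(T_n)\to\Sigma$ and
\begin{equation}\label{eq:finite}
 \dc\big(T_n,\N(\E T_n,\Cov(T_n))\big)\lesssim\delta_n .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:limit}
Assume A1--A4 and $\Sigma\succ0$. Then
\begin{equation}\label{eq:limit}
 \dc\big(T_n,\N(0,\Sigma)\big)\lesssim\alpha_n/\delta_n+\tau_n .
\end{equation}
If the model is linear and $Z_1,Z_2,\ldots$ are i.i.d., then
\begin{equation}\label{eq:limit-iid}
 \dc\big(T_n,\N(0,\Sigma)\big)\lesssim\delta_n+\alpha_n+\tau_n .
\end{equation}
\end{theorem}

The right-hand sides have order $n^{-\gamma}$ with $\gamma$ as follows.
In the first row the entry $1-b$ is omitted when $b=1$.
\[
\begin{array}{lcc}
\toprule
 &\text{general}&\text{linear and i.i.d.}\\ \midrule
 \text{slow iterate}&\min\{a-b/2,\ b-a,\ 1-b\}&\min\{a,\ b-a,\ 1-b\}\\
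 \text{fast iterate}&\min\{a/2,\ b-a\}&\min\{a/2,\ b-a\}\\
 \text{average}&\min\{a-1/2,\ 1-b\}&\min\{a,\ 1-b\}\\
\bottomrule
\end{array}
\]
The slow iterate attains $\gamma=1/4$ at $(a,b)=(3/4,1)$ in general, and
$\gamma=1/2$ at $(1/2,1)$ in the linear i.i.d.\ case. For the average the
same values are suprema, approached as both exponents tend to $3/4$ or to
$1/2$. None of the three bounds can be improved at any pair $(a,b)$.

\begin{proposition}\label{prop:sharp}
Fix step sizes \eqref{eq:steps} and one of the three estimators. For each
of \eqref{eq:finite}, \eqref{eq:limit} and \eqref{eq:limit-iid}, there is
a linear model with $d_1=d_2=1$ and scalar $T_n$ that satisfies the
hypotheses of the bound and has the following property. For large $n$, the
left-hand side is at least a positive constant times the minimum of $1$
and the right-hand side.
\end{proposition}

\section{Confidence intervals from independent runs}\label{sec:ci}

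Student intervals computed from a few parallel runs need no covariance
estimate. Zhu et al.\ \cite{zhu} studied them for stochastic gradient
descent. Let $J$ be a row vector and fix $m\ge2$. Run \eqref{eq:ttsa} from
$u_0$ on $m$ independent copies of the chain. Let $\bar\vartheta$ and $S^2$
be the sample mean and the unbiased sample variance of the $m$ resulting
values of $Jx_n$, $Jy_n$ or $J\bar u_n$. Let $\vartheta^\star$ be the
corresponding contrast of the root, and let $t_*$ be the
$(1-\omega/2)$-quantile of Student's law with $m-1$ degrees of freedom.

\begin{corollary}\label{cor:ci}
Assume A1--A4 and $\Sigma>0$, and fix $0<\omega<1$. Then
\[
 \Big|\Pp\big(|\bar\vartheta-\vartheta^\star|\le t_*S/\sqrt m\big)-(1-\omega)\Big|
 \lesssim\delta_n+\alpha_n^2/\delta_n^2 .
\]
For linear models with i.i.d.\ observations the bound is $O(\delta_n)$.
\end{corollary}

The term $\tau_n$ is absent, and the bias enters through its square. If
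$a\ge3/4$, the coverage error is $O(n^{-1/2})$ for the average, and also
for the slow iterate with $b=1$.

\section{Proofs of the main results}\label{sec:proofs}

Put $D_k=\operatorname{diag}(\beta_kI,\alpha_kI)$, $r_k=\beta_k/\alpha_k$
and $\wt A_k=A(Z_k)-\bar A$. The recursion reads
$u_k=u_{k-1}-D_kH(u_{k-1},Z_k)$. In all three cases
$\delta_n^2\lesssim\alpha_n$.

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sec:proof-finite}

\paragraph{Independent inputs.}
By Lemma~\ref{lem:inputs} we may take each $Z_k$, $k\ge1$, to be a function
of the first $k$ terms of an independent sequence $\eta=(\eta_i)_{i\ge1}$.
Let $\eta'$ be an independent copy and
$\F_k=\sigma(\eta_i,\eta_i':i\le k)$. For $Y=Y(\eta)$, let $Y^i$ be its
value when $\eta_i$ is replaced by $\eta_i'$, and define $Y^{ij}$ by two
such replacements. Set $\Delta_iY=Y-Y^i$ and
$\Delta_i\Delta_jY=Y-Y^i-Y^j+Y^{ij}$. The same lemma gives
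$\varrho\in(0,1)$ such that, for $i\le k$,
\begin{equation}\label{eq:mix}
 \Pp(Z_k\ne Z_k^i)\lesssim\varrho^{k-i},\qquad
 \|\Pp(Z_k\in\cdot\mid\F_i)-\pi\|_{\rm TV}\lesssim\varrho^{k-i}\quad\text{a.s.}
\end{equation}

\paragraph{Response to a perturbation.}
Let $t_k=\sum_{l\le k}\beta_l$ and $s_k=\sum_{l\le k}\alpha_l$. Define
kernels that vanish for $j>k$ by
\[
 \Ks_\lambda(j,k)=\beta_je^{-\lambda(t_k-t_j)},\qquad
 \Kf_\mu(j,k)=\alpha_je^{-\mu(s_k-s_j)}\qquad(j\le k).
\]
Fix $\lambda\in(\iota,\lambda_*)$ and $\mu\in(0,\mu_*)$, and put
$K=\Ks_\lambda+\Kf_\mu$. All differences of the trajectory will solve
recursions of the form
\begin{equation}\label{eq:pert}
 v_0=0,\qquad v_k=v_{k-1}-D_k\{(A(Z_k)+B_k)v_{k-1}+w_k\},
\end{equation}
where $B_k,w_k$ are $\F_k$-measurable and $\|B_k\|\le\epsilon_0$. For a
sufficiently small constant $\epsilon_0$, Lemma~\ref{lem:response} bounds
$v_k$ and its slow component $v_k^x$, for every $p\ge2$, by
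\begin{equation}\label{eq:response}
 \|v_k\|_p\lesssim\sum_jK(j,k)\|w_j\|_p,\qquad
 \|v^x_k\|_p\lesssim\sum_j\Ks_\lambda(j,k)\|w_j\|_p .
\end{equation}
Write $T_n=\mathcal Lu$, where $\mathcal L$ is a linear map of the sequence
$(u_k)_{k\ge1}$. For $j\le n$, let $\delta_nc_j$ equal $\Ks_\lambda(j,n)$
for the slow iterate, $K(j,n)$ for the fast iterate, and $1/n$ for the
average. Let $c_j=0$ for $j>n$. Then \eqref{eq:response} gives
\begin{equation}\label{eq:Lv}
 \|\mathcal Lv\|_p\lesssim\sum_jc_j\|w_j\|_p ,
\end{equation}
and Lemma~\ref{lem:kernel}(a) gives
\begin{equation}\label{eq:c}
 \max_jc_j\lesssim\delta_n,\qquad \sum_jc_j\lesssim\delta_n^{-1},\qquad
 \sum_jc_j\alpha_j\lesssim\alpha_n/\delta_n .
\end{equation}
In particular $\sum_jc_j^2\lesssim1$ and $\sum_jc_j^2\alpha_j\lesssim\alpha_n$.

\paragraph{Cutting off the nonlinearity.}
Take a smooth compactly supported $\chi$ that equals one near $0$. For
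small $\epsilon>0$ put
\[
 N(u,z)=\chi(u/\epsilon)\{H(u,z)-\varepsilon(z)-A(z)u\},\qquad
 \wt H(u,z)=\varepsilon(z)+A(z)u+N(u,z).
\]
By A2, uniformly in $u$, $z$ and small $\epsilon$, we have
$\|N\|\lesssim\|u\|^2$, $\|\nabla_uN\|\lesssim\epsilon\wedge\|u\|$ and
$\|\nabla_u^2N\|\lesssim1$. Fix $\epsilon$ so that
$\|\nabla_uN\|\le\epsilon_0$. Integrating the gradient along a segment
gives
\begin{equation}\label{eq:mvt}
 \wt H(u,z)-\wt H(u',z)=(A(z)+B)(u-u'),\qquad \|B\|\le\epsilon_0 ,
\end{equation}
with $B$ a measurable function of $(u,u',z)$. The error
$e_k=(H-\wt H)(u_{k-1},Z_k)$ vanishes when $u_{k-1}$ is near $0$ and grows
at most polynomially in $u_{k-1}$. By A4 and Markov's inequality it decays
faster than any power of $k$ in every $L^p$. Together with
Lemma~\ref{lem:moments}, this gives
\begin{equation}\label{eq:moments}
 \|e_k\|_p\lesssim k^{-4},\qquad \|u_{k-1}\|_p\lesssim\sqrt{\alpha_k}
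 \qquad(k\ge1,\ p\ge2).
\end{equation}

\paragraph{Replacing one input.}
By \eqref{eq:mvt}, $v=\Delta_iu$ solves \eqref{eq:pert} with
\[
 w_k=\wt H(u^i_{k-1},Z_k)-\wt H(u^i_{k-1},Z^i_k)+\Delta_ie_k .
\]
Introduce the admissible kernels
\[
 q(i,k)=\big(\varrho^{(k-i)/48}+k^{-2}\big)\one_{\{i\le k\}},\qquad Q=q+qK .
\]
The forcing vanishes for $k<i$. H\"older's inequality, \eqref{eq:mix} and
\eqref{eq:moments} give $\|w_k\|_{24}\lesssim q(i,k)$. Apply
\eqref{eq:response} and \eqref{eq:Lv}, and use
$K(j,k-1)\lesssim K(j,k)\lesssim\alpha_k$. We obtain
\begin{equation}\label{eq:first}
\begin{gathered}
 \|\Delta_iu_{k-1}\|_{24}\lesssim Q(i,k)\wedge\alpha_k,\qquad
 \|\Delta_iu_k-\Delta_iu_{k-1}\|_{24}\lesssim\alpha_kQ(i,k),\\
 \|\Delta_iT_n\|_{24}\lesssim\sum_kQ(i,k)c_k .
\end{gathered}
\end{equation}

\paragraph{Replacing two inputs.}
Let $i<j$ and $v=\Delta_i\Delta_ju$, so that $v_k=0$ for $k<j$. Fix
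$k\ge j$, and drop the index $k-1$ from the iterates and the index $k$ from
the observations. With $\hat u=u^i+u^j-u^{ij}$ we have $u-\hat u=v_{k-1}$ and
\[
 \Delta_i\Delta_j\{\wt H(u,Z)\}=\{\wt H(u,Z)-\wt H(\hat u,Z)\}+I_1+I_2,
\]
where
\begin{align*}
 I_1&=\wt H(\hat u,Z)-\wt H(u^i,Z)-\wt H(u^j,Z)+\wt H(u^{ij},Z),\\
 I_2&=\{\wt H(u^i,Z)-\wt H(u^i,Z^i)\}+\{\wt H(u^j,Z)-\wt H(u^j,Z^j)\}\\
    &\qquad-\{\wt H(u^{ij},Z)-\wt H(u^{ij},Z^{ij})\}.
\end{align*}
By \eqref{eq:mvt}, $v$ solves \eqref{eq:pert} with
$w_k=I_1+I_2+\Delta_i\Delta_je_k$ for $k\ge j$ and $w_k=0$ for $k<j$.

The second derivatives of $\wt H$ are bounded, so
$\|I_1\|\lesssim\|u^j-u^{ij}\|\,\|u^i-u^{ij}\|$. The two differences have
the laws of $\Delta_iu$ and $\Delta_ju$. Next, the event
$\mathcal E=\{Z\ne Z^i\}\cup\{Z^j\ne Z^{ij}\}$ satisfies
\[
 \Pp(\mathcal E)^{1/24}\lesssim\varrho^{(k-i)/24}\le q(i,k)q(j,k),
\]
and $\|I_2\|_{24}\lesssim1$. Outside $\mathcal E$, the term $I_2$ is the
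increment of $\wt H(\cdot,Z)-\wt H(\cdot,Z^j)$ between $u^{ij}$ and $u^j$.
There it is bounded by $C\one_{\{Z\ne Z^j\}}\|u^j-u^{ij}\|$. Finally
$k^{-4}\le q(i,k)q(j,k)$. H\"older's inequality and \eqref{eq:first} now
give $\|w_k\|_{12}\lesssim Q(i,k)Q(j,k)$. By \eqref{eq:Lv},
\begin{equation}\label{eq:second}
 \|\Delta_i\Delta_jT_n\|_{12}\lesssim\sum_kQ(i,k)Q(j,k)c_k .
\end{equation}

\paragraph{The covariance.}
Let $\Psi_{j,k}=\{\prod_{l=j+1}^k(I-D_l\bar A)\}D_j$ for $j\le k$, let
$\Psi_{j,k}=0$ otherwise, and put $W_j=\mathcal L\Psi_{j,\bullet}$.
Lemma~\ref{lem:response} also applies with $A(z)\equiv\bar A$ and $B_k=0$.
Hence $\|\Psi_{j,k}\|\lesssim K(j,k)$ and $\|W_j\|\lesssim c_j$. Moreover,
\begin{equation}\label{eq:shift}
 \Psi_{j,k}=\Psi_{j+1,k}(D_{j+1}^{-1}D_j-\bar AD_j)
 =\Psi_{j+1,k}\{I+O(\alpha_j)\}\qquad(j<k).
\end{equation}
Since $\Psi_{j,j}=D_j$ and $c_{j+1}\asymp c_j$, it follows that
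$\|W_{j+1}-W_j\|\lesssim\alpha_jc_j$ for $j<n$. Unrolling the recursion
around $\bar A$ gives
\begin{equation}\label{eq:decomp}
 T_n=T_n^0-\sum_{j=1}^nW_j\varepsilon_j-R_n,\qquad
 R_n=\sum_{j=1}^nW_j\{\wt A_ju_{j-1}+N(u_{j-1},Z_j)+e_j\}.
\end{equation}
Here $T_n^0=W_1D_1^{-1}(I-D_1\bar A)u_0$ is deterministic and is
$O(\delta_n)$.

The mean of $R_n$ may be large, but its variance is small. Write
$\Delta_iR_n=\sum_jW_j\wt A_j\Delta_iu_{j-1}+\sum_jW_j\wt w_j$, where
\begin{align*}
 \|\wt w_j\|\lesssim{}&\one_{\{Z_j\ne Z_j^i\}}(\|u^i_{j-1}\|+\|u^i_{j-1}\|^2)\\
 &+(\|u_{j-1}\|+\|u_{j-1}^i\|)\|\Delta_iu_{j-1}\|+\|\Delta_ie_j\| .
\end{align*}
Thus $\|\wt w_j\|_2\lesssim\sqrt{\alpha_j}\,Q(i,j)$. Applying
Lemma~\ref{lem:sums} and \eqref{eq:first} to the first sum, we get
\[
 \|\Delta_iR_n\|_2^2\lesssim\sum_jQ(i,j)c_j^2\alpha_j
       +\Big(\sum_jQ(i,j)c_j\sqrt{\alpha_j}\Big)^2 .
\]
Sum over $i$ and use the admissibility of $Q$. The Efron--Stein inequality
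\eqref{eq:es} yields
$\|R_n-\E R_n\|_2^2\lesssim\sum_jc_j^2\alpha_j\lesssim\alpha_n$.

For the linear term, put $C_l=\E_\pi[\varepsilon_0\varepsilon_l^\top]$.
Uniform ergodicity gives $\|C_l\|\lesssim\varrho^{|l|}$ and
$\Cov(\varepsilon_j,\varepsilon_k)=C_{k-j}+O(\varrho^{j\vee k})$. Extend
$W_j$ by zero outside $[1,n]$. Then
$\sum_j\|W_{j+1}-W_j\|^2\lesssim\delta_n^2+\sum_jc_j^2\alpha_j^2\lesssim\alpha_n$.
By Cauchy--Schwarz,
$\sum_j\|W_j\|\|W_{j+l}-W_j\|\lesssim|l|\sqrt{\alpha_n}$. Therefore
\[
 \Cov\Big(\sum_jW_j\varepsilon_j\Big)=\sum_{j,l}W_jC_lW_{j+l}^\top+O(\delta_n^2)
 =\sum_jW_j\Gamma W_j^\top+O(\sqrt{\alpha_n}).
\]
Lemma~\ref{lem:cov} and the variance bound for $R_n$ now give
\begin{equation}\label{eq:cov}
 \|\Cov(T_n)-\Sigma\|\lesssim\sqrt{\alpha_n}+\tau_n\longrightarrow0 .
\end{equation}

\paragraph{Normal approximation.}
Let $L_{ii}$ be the bound on $\Delta_iT_n$ in \eqref{eq:first}, and for
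$i\ne j$ let $L_{ij}$ be the bound in \eqref{eq:second}. The admissibility
of $Q$ and \eqref{eq:c} give
\[
 \sum_iL_{ii}^2\lesssim\sum_kc_k^2\lesssim1,\qquad
 \sum_jL_{ij}\lesssim\sum_kQ(i,k)c_k\lesssim\delta_n .
\]
By \eqref{eq:cov}, $\Cov(T_n)\succeq\Sigma/2$ for large $n$.
Lemma~\ref{lem:normal} proves \eqref{eq:finite}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:limit}}

For fixed $\Sigma\succ0$, the total variation distance between $\N(v,V)$
and $\N(0,\Sigma)$ is $O(\|v\|+\|V-\Sigma\|)$. Theorem~\ref{thm:finite}
thus implies
\begin{equation}\label{eq:triangle}
 \dc(T_n,\N(0,\Sigma))\lesssim\delta_n+\|\E T_n\|+\|\Cov(T_n)-\Sigma\| .
\end{equation}

\paragraph{The general case.}
Write $u_{j-1}=u_0+\sum_{l<j}(u_l-u_{l-1})$. The $l$th increment is
$\F_l$-measurable and has $L^1$ norm $O(\alpha_l)$. By \eqref{eq:mix},
\[
 \|\E[\wt A_ju_{j-1}]\|\lesssim\varrho^j+\sum_{l<j}\varrho^{j-l}\alpha_l\lesssim\alpha_j .
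\]
The means of $\varepsilon_j$, $N(u_{j-1},Z_j)$ and $e_j$ are also
$O(\alpha_j)$, by \eqref{eq:mix} and \eqref{eq:moments}. Hence
\eqref{eq:decomp} and \eqref{eq:c} give
\begin{equation}\label{eq:bias}
 \|\E T_n\|\lesssim\alpha_n/\delta_n .
\end{equation}
Since $\delta_n\lesssim\sqrt{\alpha_n}\lesssim\alpha_n/\delta_n$, inserting
\eqref{eq:cov} and \eqref{eq:bias} in \eqref{eq:triangle} proves
\eqref{eq:limit}.

\paragraph{Linear models with independent observations.}
Here $N=0$ and $e_j=0$, and the vectors $Y_j=\varepsilon_j+\wt A_ju_{j-1}$
are martingale differences for the natural filtration. Thus
$\E T_n=T_n^0=O(\delta_n)$ and
$\Cov(T_n)=\sum_jW_j\E[Y_jY_j^\top]W_j^\top$. Likewise
$\|\E u_k\|\lesssim K(1,k)\lesssim\alpha_k$. By independence,
\[
 \E[Y_jY_j^\top]=\Gamma+O\big(\|\E u_{j-1}\|+\E\|u_{j-1}\|^2\big)=\Gamma+O(\alpha_j).
\]
Lemma~\ref{lem:cov} gives $\|\Cov(T_n)-\Sigma\|\lesssim\alpha_n+\tau_n$,
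and \eqref{eq:limit-iid} follows from \eqref{eq:triangle}.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:sharp}}

After multiplying $f$ and $g$ by constants we may assume $c_\alpha=1$ and
$c_\beta=2$. Let $\xi_k,\xi_k',\xi_k''$ be independent copies of a bounded
variable with mean zero, variance one and third moment $\kappa_3>0$. Take
$u_0=0$ and consider four models:
\[
\begin{array}{lll}
 \text{(I)}&f=x-\xi_k,&g=y-x-\xi'_k,\\
 \text{(II)}&f=y-\xi_k,&g=y-x,\\
 \text{(III)}&f=x-\xi_k-\xi''_ky,&g=y-\xi'_k,\\
 \text{(IV)}&f=x-\xi_k-\xi'_{k-1}y,\quad&g=y-\xi'_k .
\end{array}
\]
The first three have i.i.d.\ observations. In (IV) the chain
$Z_k=(\xi_k,\xi_k',\xi'_{k-1})$ satisfies $\mathsf P^2(z,\cdot)=\pi$. Each
model is linear with $A_{22}=\Lambda=1>\iota$, so A1--A4 hold. Take $J=1$
for the last iterates and $J=(1,0)$ for the average. Model (II) is used
only for the slow iterate, and $\Sigma>0$ in every case considered.

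Compare distribution functions at $0$ and at $\sqrt\Sigma$.
Theorem~\ref{thm:finite} gives
\begin{align*}
 \dc(T_n,\N(0,\Sigma))&\ge c\,(1\wedge|\E T_n|)-C\delta_n,\\
 \dc(T_n,\N(0,\Sigma))&\ge c\,|\Var(T_n)-\Sigma|-C\delta_n\qquad\text{if }\E T_n=0 .
\end{align*}
The mean vanishes in (I)--(III). Every term in the upper bounds has the
order of a power of $n$. It is therefore enough to treat the following
four situations.

\paragraph{The term $\delta_n$.}
We show that in (I) the distance to every centered Gaussian law is at least
$c\delta_n$, using the test function from the proof of
\cite[Proposition~2.3]{bmns}. The statistic is a linear combination of the
$\xi_j$ and $\xi_j'$. Its coefficients $w_l$ satisfy
$\max|w_l|\lesssim\delta_n$, $\sum|w_l|\lesssim\delta_n^{-1}$ and
$\sum w_l^2\to\Sigma$. All but a bounded number of them are nonnegative,
since the steps are eventually less than one. By Cauchy--Schwarz,
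$\sum w_l^3\ge(\sum w_l^2)^2/\sum|w_l|-O(\delta_n^3)$, and hence
$\sum w_l^3\asymp\delta_n$. Uniformly for $1\le t\le2$,
\[
 \E e^{\mathrm itT_n}=\exp\Big\{-\frac{t^2}2\sum w_l^2
       -\frac{\mathrm i\kappa_3t^3}6\sum w_l^3+O(\delta_n^2)\Big\}.
\]
Thus $\E\sin(tT_n)\le-c\delta_n$ for large $n$. Integrating $\sin(tx)$ in
$t$ against a smooth probability density supported in $(1,2)$ gives an odd
Schwartz function $\phi$ with $\E\phi(T_n)\le-c\delta_n$. Its integral
under a centered Gaussian law $\nu$ is zero. Integration by parts gives
$c\delta_n\le\|\phi'\|_{L^1}\dc(T_n,\nu)$.

\paragraph{The term $\tau_n$, when $\tau_n\gg\delta_n$.}
For the average use (I), as in \cite{bmns}. We have
$\Var(T_n)=n^{-1}\sum_jq_j^2$ with
$q_j=\beta_j\sum_{k=j}^n\prod_{l=j+1}^k(1-\beta_l)$. Telescoping in $j$
gives $\sum_jq_j=n+O(1)$. Also $q_j\le(n-j+1)\beta_j\le1/2$ for the last
$\lfloor c/\beta_n\rfloor$ indices. Hence
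$\Var(T_n)-1=n^{-1}\sum_j(q_j-1)^2+O(n^{-1})\gtrsim\tau_n$.

For the fast iterate use (I) again. Split $y_k=y_k'+y_k''$ into the
independent parts driven by $\xi'$ and by $\xi$. The fast version of
\eqref{eq:lyap-rec} has forcing at least $-C\alpha_k^3$, so
$\Var(y_n')\ge\alpha_n/2-C\alpha_n^2$. Next,
\[
 y_k''-x_k=(1-\alpha_k)(y_{k-1}''-x_{k-1})+\alpha_kr_k(x_{k-1}-\xi_k).
\]
Lemma~\ref{lem:kernel}(a), \eqref{eq:moments} and the orthogonality of the
$\xi_k$ give $\|y_n''-x_n\|_2\lesssim r_n\sqrt{\alpha_n}\ll\sqrt{\beta_n}$.
Therefore $\Var(y_n'')\asymp\beta_n$, and
$\Var(T_n)-1/2\ge cr_n-C\alpha_n\gtrsim\tau_n$.

For the slow iterate use (II), for which $\Sigma=1/(2-\iota)<1$. With
$z_k=y_k-x_k$,
\[
 x_k=(1-\beta_k)x_{k-1}-\beta_kz_{k-1}+\beta_k\xi_k,\qquad
 z_k=(1-\alpha_k)z_{k-1}+\beta_k(y_{k-1}-\xi_k).
\]
As above $\E z_k^2\lesssim r_k^2\alpha_k\ll\beta_k$, while
$\E x_k^2\sim\Sigma\beta_k$ by \eqref{eq:cov}. Multiplying the two
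recursions gives
\[
 \E[x_kz_k]=\{1-\alpha_k+o(\alpha_k)\}\E[x_{k-1}z_{k-1}]-\{1-\Sigma+o(1)\}\beta_k^2 .
\]
Divide by $\beta_kr_k$, whose successive ratios are $1+o(\alpha_k)$. Since
$\sum\alpha_k=\infty$, we find $\E[x_kz_k]\sim-(1-\Sigma)\beta_kr_k$. Now
square the recursion for $x_k$. The quantity $E_k=\E x_k^2-\Sigma\beta_k$
satisfies
\[
 E_k=(1-\beta_k)^2E_{k-1}+\one_{\{b<1\}}(\beta_{k-1}-\beta_k)\Sigma
       +\{2(1-\Sigma)+o(1)\}\beta_k^2r_k .
\]
For large $k$ the forcing is at least $c\beta_k^2\tau_k$. The earlier steps
contribute $O(\Ks_\lambda(1,n)^2)=O(\beta_n^2)$ to $E_n$. Keeping the last
$\lfloor1/(2\beta_n)\rfloor$ forcing terms gives
$E_n\gtrsim\beta_n\tau_n$, that is, $\Var(T_n)-\Sigma\gtrsim\tau_n$.

\paragraph{The term $\alpha_n$, when $\alpha_n\gg\delta_n+\tau_n$.}
This case concerns only the slow iterate and the average. In (III),
$T_n=\sum_jw_j(\xi_j+\xi_j''y_{j-1})$ with the coefficients $w_j$ of (I).
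We have $\E y_k^2\gtrsim\alpha_k$ for $k\ge1$. By orthogonality and
Lemma~\ref{lem:cov},
\[
 \Var(T_n)-\Sigma=\sum_jw_j^2\,\E y_{j-1}^2+O(\tau_n+\delta_n^2)\gtrsim\alpha_n .
\]

\paragraph{The term $\alpha_n/\delta_n$, when $\alpha_n/\delta_n\gg\delta_n$.}
Again the fast iterate is excluded. In (IV),
$T_n=\sum_jw_j(\xi_j+\xi'_{j-1}y_{j-1})$ and
$\E[\xi'_{j-1}y_{j-1}]=\alpha_{j-1}$ for $j\ge2$. Since
$\sum|w_j|\ge\sum w_j^2/\max|w_j|\gtrsim\delta_n^{-1}$, we get
$\E T_n\ge c\alpha_n/\delta_n-C\delta_n\gtrsim\alpha_n/\delta_n$.
\hfill$\square$

\section*{Declaration of AI use}
This manuscript, including its proofs, was written by an AI system.

\appendix
\section{Auxiliary lemmas}

\subsection{Markov observations}

\begin{lemma}\label{lem:inputs}
Under A1 the chain can be realized so that $Z_k$ is a function of
independent variables $\eta_1,\ldots,\eta_k$ and \eqref{eq:mix} holds. The
second bound in \eqref{eq:mix} includes $i=0$, with $\F_0$ trivial.
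\end{lemma}
\begin{proof}
By \cite[Theorem~16.0.2]{mt}, the convergence in A1 is geometric, and
$\mathsf P^\ell(z,\cdot)\ge p_0\nu$ for all $z$, for some $\ell\ge1$,
$p_0\in(0,1)$ and probability law $\nu$. Generate the chain in blocks of
$\ell$ steps. Each block has its own coin with success probability $p_0$,
its own sample from $\nu$, and its own uniform variables. After a success,
the endpoint of the block is the sample from $\nu$. Otherwise it is drawn
from $(\mathsf P^\ell(z,\cdot)-p_0\nu)/(1-p_0)$, where $z$ is the previous
endpoint. The intermediate states are drawn from their conditional law
given both endpoints.

Let $\eta_i$ collect the variables of the block that starts at time $i$,
and let it be constant if no block starts then. Include $Z_0$ in $\eta_1$.
We have $Z_k=Z_k^i$ if some block contained in $(i,k]$ has a success. This
proves the first bound. Given $\F_i$, the chain evolves with kernel
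$\mathsf P$ after the end of the current block, which proves the second.
We choose $\varrho$ large enough to serve also as the geometric rate in A1.
\end{proof}

The next estimate is the standard Poisson equation argument.

\begin{lemma}\label{lem:sums}
Let $p\ge2$ and $\sigma\in\{0,1\}$. Suppose that $\phi(\cdot,z)$ is
Lipschitz uniformly in $z$, that $\|\phi(v,z)\|\lesssim\sigma+\|v\|$, and
that $\int\phi(v,z)\pi(dz)=0$ for all $v$. Let $v_l$ be $\F_l$-measurable
and put $m_l=\sigma+\|v_{l-1}\|_p$. If deterministic matrices
$V_j,\ldots,V_k$ satisfy $\|V_l\|\lesssim\gamma_l$ and
$\|V_{l+1}-V_l\|\lesssim\alpha_l\gamma_l$, then
\[
 \Big\|\sum_{l=j}^kV_l\phi(v_{l-1},Z_l)\Big\|_p\lesssim
 \Big(\sum_{l=j}^k\gamma_l^2m_l^2\Big)^{1/2}
 +\sum_{l=j}^{k-1}\gamma_l\big(\alpha_lm_l+\|v_l-v_{l-1}\|_p\big).
\]
\end{lemma}
\begin{proof}
Using regular conditional laws, define
$\hat\phi_l(v)=\sum_{i>l}\E[\phi(v,Z_i)\mid\F_l]$. By \eqref{eq:mix} it has
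the growth and Lipschitz bounds of $\phi$, up to a constant. The variables
$d_l=\phi(v_{l-1},Z_l)+\hat\phi_l(v_{l-1})-\hat\phi_{l-1}(v_{l-1})$ are
martingale differences with $\|d_l\|_p\lesssim m_l$. The sum in the lemma
equals
\[
 \sum_{l=j}^kV_ld_l+V_j\hat\phi_{j-1}(v_{j-1})-V_k\hat\phi_k(v_{k-1})
 +\sum_{l=j}^{k-1}\{V_{l+1}\hat\phi_l(v_l)-V_l\hat\phi_l(v_{l-1})\}.
\]
Burkholder's inequality bounds the martingale by the first term of the
claim, which also dominates the two boundary terms. The last sum is bounded
by the second term.
\end{proof}

\subsection{Normal approximation from moments of differences}

We use three standard facts. For a square-integrable function $Y$ of
independent inputs, the Efron--Stein inequality \cite[Theorem~3.1]{blm}
states that
\begin{equation}\label{eq:es}
 \|Y-\E Y\|_2^2\le\tfrac12\sum_i\|\Delta_iY\|_2^2 .
\end{equation}
For $G\sim\N(0,I_d)$ and convex $\mathcal C$, we have
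$\Pp\{\operatorname{dist}(G,\partial\mathcal C)\le r\}\le C_dr$
\cite{ball}. Finally, if $F$ is independent of $G$ and $0<t\le1/2$, the
smoothing inequality \cite[Lemma~2.11]{gotze}, \cite[Lemma~2.2]{sy} gives
\begin{equation}\label{eq:smooth}
 \dc(F,\N(0,I_d))\le C_d\,\dc\big(\sqrt{1-t}\,F+\sqrt t\,G,\N(0,I_d)\big)+C_d\sqrt t .
\end{equation}

\begin{lemma}\label{lem:normal}
Let $F\in\R^d$ be a square-integrable function of independent
$\eta_1,\ldots,\eta_n$ with $\Cov(F)\succeq M^{-1}I_d$. Suppose a symmetric
matrix $(L_{ij})$ satisfies $\|\Delta_iF\|_{12}\le L_{ii}$ and
$\|\Delta_i\Delta_jF\|_{12}\le L_{ij}$ for $i\ne j$, and that
\[
 \sum_iL_{ii}^2\le M,\qquad \max_i\sum_jL_{ij}\le\delta .
\]
Then $\dc(F,\N(\E F,\Cov(F)))\le C(d,M)\,\delta$.
\end{lemma}
\begin{proof}
After an affine change we may assume $\E F=0$ and $\Cov(F)=I_d$. Put
$\mathsf d=\dc(F,\N(0,I_d))$. As in \cite{gotze,sy,kp}, we derive an
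inequality with $\mathsf d$ on both sides.

\smallskip\noindent\emph{1. The covariance identity.}
Let $F^{[j]}$ be computed with $\eta_1',\ldots,\eta_j'$ in place of the
first $j$ inputs. Put $U_j=F^{[j-1]}-F^{[j]}$ and $V_j=\Delta_jF$. We have
$\sum_jU_j=F-F^{[n]}$, where $F^{[n]}$ is centered and independent of $F$.
Exchanging $\eta_j$ and $\eta_j'$ reverses the sign of $U_j$ and turns $F$
into $F-V_j$. This gives the identity of \cite{chatterjee}: for scalar
$\phi$ of at most linear growth,
\begin{equation}\label{eq:covid}
 \E[F\phi(F)]=\tfrac12\sum_j\E\big[U_j\{\phi(F)-\phi(F-V_j)\}\big].
\end{equation}
Define
\begin{gather*}
 \Theta_2=\tfrac12\sum_jU_j\otimes V_j,\qquad
 \Theta_3=\tfrac14\sum_jU_j\otimes V_j\otimes V_j,\\
 \Theta_r=\sum_j\|U_j\|\|V_j\|^{r-1}\qquad(r=4,6).
\end{gather*}
By \eqref{eq:covid}, $\E\Theta_2=I_d$. Resample the pair
$(\eta_i,\eta_i')$. For $j\ne i$, the changes in $U_j$ and $V_j$ have the
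law of $\Delta_i\Delta_jF$. For $j=i$, their $L^{12}$ norms are at most
$2L_{ii}$. By H\"older's inequality, the change in $\Theta_r$ has $L^2$
norm at most
\[
 C\sum_jL_{ij}L_{jj}^{r-1}\le C\delta^{r-2}\sum_jL_{ij}L_{jj} .
\]
The operator norm of $(L_{ij})$ is at most $\delta$. Hence \eqref{eq:es}
and the bounds on $L_{jj}$ give
\begin{equation}\label{eq:theta}
 \|\Theta_r-\E\Theta_r\|_2\lesssim\delta^{r-1},\qquad
 \|\E\Theta_r\|\lesssim\delta^{r-2}\qquad(r=2,3,4,6).
\end{equation}

\smallskip\noindent\emph{2. Smoothed indicators.}
Fix a convex Borel set $\mathcal C$ other than $\varnothing$ and $\R^d$.
For $0<s<1$ put
\begin{align*}
 \phi_s(w)&=\Pp(\sqrt{1-s}\,w+\sqrt s\,G\in\mathcal C),\\
 \psi_s(w)&=\big\{1+s^{-1/2}\operatorname{dist}(\sqrt{1-s}\,w,\partial\mathcal C)\big\}^{-2}.
\end{align*}
With $\varphi$ the density of $G$,
\begin{equation}\label{eq:deriv}
 \nabla^r\phi_s(w)=(-1)^r\Big(\frac{1-s}s\Big)^{r/2}
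   \int\one_{\mathcal C}(\sqrt{1-s}\,w+\sqrt s\,z)\,\nabla^r\varphi(z)\,dz .
\end{equation}
Since $\int\nabla^r\varphi=0$, we may subtract
$\one_{\mathcal C}(\sqrt{1-s}\,w)$ from the indicator. The difference
vanishes when $\sqrt s\|z\|$ is less than the distance to
$\partial\mathcal C$. This gives the first of the bounds
\[
 \|\nabla^r\phi_s\|\lesssim(1-s)s^{-r/2}\psi_s\quad(2\le r\le4),\qquad
 \psi_s(w+v)\le\psi_s(w)(1+\|v\|/\sqrt s)^2 ,
\]
and the second follows from the triangle inequality. We also claim that
\begin{equation}\label{eq:expect}
 \E\psi_s(F)\lesssim\sqrt s+\mathsf d,\qquad
 \|\E\nabla^3\phi_s(F)\|\lesssim(1-s)(1+\mathsf d\,s^{-3/2}).
\end{equation}
The first estimate is trivial for $s>1/2$. For $s\le1/2$, a neighborhood of
$\partial\mathcal C$ is the difference of two nested convex sets, so
$\Pp\{\operatorname{dist}(\sqrt{1-s}\,F,\partial\mathcal C)\le r\sqrt s\}
\le Cr\sqrt s+2\mathsf d$. Integrate this against $2(1+r)^{-3}dr$. For the
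second estimate, the indicator in \eqref{eq:deriv} is that of a convex set
of $w$ for each $z$. Replacing $F$ by $G$ therefore costs
$O((1-s)\mathsf d\,s^{-3/2})$. Moreover
$\E\phi_s(G+v)=\Pp(G+\sqrt{1-s}\,v\in\mathcal C)$, whose third derivative
in $v$ is $O(1-s)$.

\smallskip\noindent\emph{3. Interpolation.}
The Ornstein--Uhlenbeck equation reads
$2(1-s)\partial_s\phi_s=\operatorname{tr}\nabla^2\phi_s-w^\top\nabla\phi_s$.
Apply \eqref{eq:covid} to the components of $\nabla\phi_s$ and expand
around $F$. This gives
\begin{align*}
 2(1-s)\,\partial_s\E\phi_s(F)
 ={}&\E\langle I_d-\Theta_2,\nabla^2\phi_s(F)\rangle
     +\E\langle\Theta_3,\nabla^3\phi_s(F)\rangle\\
 &+O\big((1-s)s^{-2}\,\E[\psi_s(F)(\Theta_4+\Theta_6/s)]\big).
\end{align*}
Split each $\Theta_r$ into its mean and its fluctuation. Use
\eqref{eq:theta}, \eqref{eq:expect} and $\psi_s^2\le\psi_s\le1$. For
$s\ge\delta^2$ we obtain
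\begin{align*}
 |\partial_s\E\phi_s(F)|
 &\lesssim\frac{\delta(\sqrt s+\mathsf d)^{1/2}}s
   +\delta\Big(1+\frac{\mathsf d}{s^{3/2}}\Big)+\frac{\delta^2}{s^{3/2}}
   +\frac{\delta^2(\sqrt s+\mathsf d)+\delta^3}{s^2}\\
 &\lesssim\delta s^{-3/4}+\delta(\delta+\mathsf d)s^{-3/2},
\end{align*}
where we used $\sqrt{\mathsf d}/s\le s^{-1/2}+\mathsf d\,s^{-3/2}$. Take
$t=\theta^2\delta^2$ with $\theta\ge1$ and integrate over $t<s<1$. Since
$\phi_s\to\Pp(G\in\mathcal C)$ as $s\to1$, \eqref{eq:smooth} gives
$\mathsf d\le C\theta\delta+C\mathsf d/\theta$, with $C\ge1$ independent
of $\theta$. Choose $\theta=2C$. This proves the lemma if $t\le1/2$, and
otherwise it follows from $\mathsf d\le1$.
\end{proof}

\section{Technical estimates for the TTSA recursion}

\subsection{The slow and fast kernels}

\begin{lemma}\label{lem:kernel}
Let $\lambda'>\lambda>\iota$ and $\mu'>\mu>0$.

\noindent\textup{(a)} The kernels $\Ks_\lambda$ and $\Kf_\mu$ are
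admissible, $\Ks_\lambda(j,k)\lesssim\beta_k$, and
$\Kf_\mu(j,k)\lesssim\alpha_k$. Also
\[
 \sum_j\Ks_\lambda(j,k)j^{-\sigma}\lesssim k^{-\sigma}\quad(0\le\sigma\le1),\qquad
 \sum_j\Kf_\mu(j,k)j^{-\sigma}\lesssim k^{-\sigma}\quad(\sigma\ge0).
\]
\textup{(b)} Entrywise,
\[
 \Ks_\lambda\Ks_{\lambda'}+\Ks_\lambda\Kf_\mu+\Kf_\mu\Ks_\lambda\lesssim\Ks_\lambda,
 \qquad \Kf_\mu\Kf_{\mu'}\lesssim\Kf_\mu .
\]
In the $(j,k)$ entry of each product, every single summand is at most
$C\alpha_j$ times the right-hand side.
\end{lemma}
\begin{proof}
We have $1/l=(\iota+o(1))\beta_l$ and $\beta_l=o(\alpha_l)$. Thus, for
every $\epsilon>0$ and $j\le k$,
\[
 \frac{\alpha_j}{\alpha_k}\le\frac{\beta_j}{\beta_k}\le\frac kj
 \lesssim e^{(\iota+\epsilon)(t_k-t_j)},\qquad
 e^{t_k-t_j}\lesssim e^{\epsilon(s_k-s_j)} .
\]
For $c>0$, comparison with $\int_0^\infty e^{-ct}dt$ bounds both
$\sum_{j\le k}\beta_je^{-c(t_k-t_j)}$ and
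$\sum_{k\ge j}\beta_ke^{-c(t_k-t_j)}$. The same holds for $\alpha$ and $s$.
Absorbing the ratios above into the exponentials proves (a). For
$j\le l\le k$,
\begin{align*}
 \Ks_\lambda(j,l)\Ks_{\lambda'}(l,k)&=\Ks_\lambda(j,k)\,\beta_le^{-(\lambda'-\lambda)(t_k-t_l)},\\
 \Ks_\lambda(j,l)\Kf_\mu(l,k)&\lesssim\Ks_\lambda(j,k)\,\Kf_{\mu/2}(l,k),\\
 \Kf_\mu(j,l)\Ks_\lambda(l,k)&\lesssim\Ks_\lambda(j,k)\,\Kf_{\mu/2}(j,l),\\
 \Kf_\mu(j,l)\Kf_{\mu'}(l,k)&=\Kf_\mu(j,k)\,\Kf_{\mu'-\mu}(l,k).
\end{align*}
In each line the second factor on the right is $O(\alpha_j)$ and has a
bounded sum over $l$. This proves (b).
\end{proof}

\subsection{Stability of the perturbed recursion}

\begin{lemma}\label{lem:response}
Under A1--A3 there is $\epsilon_0>0$, independent of $p$, such that every
solution of \eqref{eq:pert} satisfies \eqref{eq:response}. The constants do
not depend on the sequences $(B_k)$ and $(w_k)$.
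\end{lemma}
\begin{proof}
By linearity we may assume that $w_l=0$ except at one time $j$. We may also
assume $j\ge j_0$ for a constant $j_0=j_0(p)$. Indeed, if $j<j_0$, then
$\|v_k\|\lesssim\|w_j\|$ pathwise for $k\le j_0$, and afterwards $v$ is the
response to the single forcing $-D_{j_0}^{-1}v_{j_0}$ at time $j_0$.

\smallskip\noindent\emph{1. Triangular form.}
We make the usual change of the fast variable, as in \cite{kt}. Set
\[
 P=\begin{pmatrix}I&0\\A_{22}^{-1}A_{21}&I\end{pmatrix},\qquad
 P_k=D_k^{-1}PD_k=I+O(r_k),\qquad
 A_0=\bar AP^{-1}=\begin{pmatrix}\Lambda&A_{12}\\0&A_{22}\end{pmatrix}.
\]
The vector $\wt v_k=Pv_k$ has the same slow component as $v_k$. It
satisfies $\wt v_j=-D_jP_jw_j$ and, for $k>j$,
\[
 \wt v_k=\wt v_{k-1}-D_k(A_0+\wt A_kP^{-1}+B_k')\wt v_{k-1},\qquad
 \|B_k'\|\le C(\epsilon_0+r_k).
\]
Define $\Psi^0$ like $\Psi$, with $A_0$ in place of $\bar A$. It obeys the
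analogue of \eqref{eq:shift}, and
\begin{equation}\label{eq:duhamel}
 \wt v_k=-\Psi^0_{j,k}P_jw_j-\sum_{l=j+1}^k\Psi^0_{l,k}(\wt A_lP^{-1}+B_l')\wt v_{l-1}.
\end{equation}
Take $\lambda'\in(\lambda,\lambda_*)$ and $\mu'\in(\mu,\mu_*)$. In suitable
norms, $\|I-\beta\Lambda\|\le1-\lambda'\beta$ and
$\|I-\alpha A_{22}\|\le1-\mu'\alpha$ for small $\alpha,\beta>0$. The
diagonal blocks of $\Psi^0$ are thus $O(\Ks_{\lambda'})$ and
$O(\Kf_{\mu'})$. The upper right block is
$O(\Kf_{\mu'}\Ks_{\lambda'})=O(\Ks_{\lambda'})$, by
Lemma~\ref{lem:kernel}(b). Hence the slow rows of $\Psi^0$ are
$O(\Ks_{\lambda'})$, and $\Psi^0=O(K')$ with
$K'=\Ks_{\lambda'}+\Kf_{\mu'}$.

\smallskip\noindent\emph{2. The full vector.}
Lemma~\ref{lem:kernel}(b) gives
\[
 \sum_lK(j,l)K'(l,k)\lesssim K(j,k),\qquad
 \sum_l\{K(j,l)K'(l,k)\}^2\lesssim\alpha_jK(j,k)^2 .
\]
Let $M_k=\max_{j\le l\le k}\|\wt v_l\|_p/K(j,l)$, which is finite if
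$w_j\in L^p$. In \eqref{eq:duhamel}, bound the terms with $B_l'$ by
Minkowski's inequality. Bound those with $\wt A_l$ by Lemma~\ref{lem:sums},
using $\|\wt v_l-\wt v_{l-1}\|\lesssim\alpha_l\|\wt v_{l-1}\|$ for $l>j$.
Since $K(j,l-1)\lesssim K(j,l)$, this gives
\[
 M_k\le C\|w_j\|_p+\{C(\epsilon_0+r_j)+C_p\sqrt{\alpha_j}\}M_k ,
\]
where $C$ does not depend on $p$. Choose $\epsilon_0$, and then $j_0$, so
that the expression in braces is at most $1/2$. Then
$M_k\le2C\|w_j\|_p$, which is the first bound in \eqref{eq:response}.

\smallskip\noindent\emph{3. The slow component.}
Insert this bound in the slow rows of \eqref{eq:duhamel}. Minkowski's
inequality and Lemma~\ref{lem:kernel}(b) give
\[
 \|v_k^x\|_p\lesssim(\Ks_{\lambda'}+K\Ks_{\lambda'})(j,k)\|w_j\|_p
 \lesssim\Ks_\lambda(j,k)\|w_j\|_p .\qedhere
\]
\end{proof}

\subsection{Moment bounds}\label{app:moments}

\begin{lemma}\label{lem:moments}
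Assume A1--A3. If A4 holds, or if the model is linear, then
$\|u_k\|_p\lesssim\sqrt{\alpha_k}$ for every $p\ge2$.
\end{lemma}
\begin{proof}
In both cases $\|e_k\|_p\lesssim k^{-4}$, since $e_k=0$ for a linear model.
Let $u_k^\circ=-\sum_{j\le k}\Psi_{j,k}\varepsilon_j$. Lemma~\ref{lem:sums},
\eqref{eq:shift} and Lemma~\ref{lem:kernel}(a) give
$\|u_k^\circ\|_p\lesssim\sqrt{\alpha_k}$. Write
$N(u_{k-1},Z_k)=B_ku_{k-1}$ with $\|B_k\|\le\epsilon_0$. The sequence
$v_k=u_k-u_k^\circ$, $k\ge1$, with $v_0=0$, solves \eqref{eq:pert} with a
bounded $w_1$ and with $w_k=(\wt A_k+B_k)u^\circ_{k-1}+e_k$ for $k\ge2$.
Hence $\|v_k\|_p\lesssim\sum_jK(j,k)\sqrt{\alpha_j}\lesssim\sqrt{\alpha_k}$.
\end{proof}

\begin{lemma}\label{lem:global}
Assume A1--A3 and write $h=(\bar f,\bar g)$. Suppose that $H(\cdot,z)$ is
globally Lipschitz, uniformly in $z$, and that for some $\mu_0>0$ and all
$x,y,y'$,
\[
 \langle\bar g(x,y)-\bar g(x,y'),y-y'\rangle\ge\mu_0\|y-y'\|^2,\qquad
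 \langle\bar f(x,y^*(x)),x\rangle\ge\mu_0\|x\|^2 ,
\]
where $y^*(x)$ is the unique zero of $\bar g(x,\cdot)$. Then A4 holds.
\end{lemma}
\begin{proof}
We subtract an averaged noise sequence, a device used in \cite{chandak}.
With $\theta=1+\lambda+\mu$, put $U_0=0$ and
\[
 U_k=(I-\theta D_k)U_{k-1}-D_k\{H(u_{k-1},Z_k)-h(u_{k-1})\}.
\]
Let $M_k=1+\max_{l<k}\|u_l\|_p<\infty$. We have
$\|u_l-u_{l-1}\|_p\lesssim\alpha_lM_k$ for $l\le k$.
Lemmas~\ref{lem:sums} and~\ref{lem:kernel} therefore give
$\|U_k\|_p\lesssim\sqrt{\alpha_k}M_k$. The sequence
$\hat u_k=(\hat x_k,\hat y_k)=u_k-U_k$ satisfies
\[
 \hat u_k=\hat u_{k-1}-D_k\{h(\hat u_{k-1})+O(\|U_{k-1}\|)\}.
\]
The map $y^*$ is Lipschitz and $y^*(0)=0$. Put $X_k=\|\hat x_k\|_p$ and
$Y_k=\|\hat y_k-y^*(\hat x_k)\|_p$. For large $k$, the two monotonicity
conditions give
\begin{align*}
 Y_k&\le(1-\mu_0\alpha_k/2)Y_{k-1}+C\alpha_k(\sqrt{\alpha_k}+r_k)M_k,\\
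 X_k&\le(1-\mu_0\beta_k/2)X_{k-1}+C\beta_k(Y_{k-1}+\sqrt{\alpha_k}M_k).
\end{align*}
Fix $0<\kappa<\min\{a/2,\,b-a,\,\mu_0c_\beta/2\}$. Since $M_k$ is
nondecreasing, induction gives first $Y_k\lesssim k^{-\kappa}M_k$ and then
$X_k\lesssim k^{-\kappa}M_k$. Thus $\|u_k\|_p\lesssim k^{-\kappa}M_k$. This
forces $\sup_kM_k<\infty$, and A4 follows.
\end{proof}

\section{Covariance expansions}

\begin{lemma}\label{lem:cov}
Under A1--A3,
$\big\|\sum_{j=1}^nW_j\Gamma W_j^\top-\Sigma\big\|\lesssim\tau_n+\delta_n^2$.
\end{lemma}
\begin{proof}
It suffices to take $J=I$. Let $\Psi^x$ and $\Psi^y$ be the slow and fast
rows of $\Psi$. By Lemma~\ref{lem:response}, $\Psi^x=O(\Ks_\lambda)$ and
$\Psi^y=O(K)$.

\smallskip\noindent\emph{The slow iterate.}
Put $\mathsf B=A_{12}A_{22}^{-1}$ and
$\Xi_{j,k}=\Psi^x_{j,k}-r_k\mathsf B\Psi^y_{j,k}$. Then
$\Xi_{j,j}=\beta_j\Pi$. Since $\Pi\bar A=(\Lambda,0)$, for $k>j$ we have
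\[
 \Xi_{j,k}=(I-\beta_k\Lambda)\Xi_{j,k-1}
   +\{r_{k-1}(I-\beta_k\Lambda)-r_kI\}\mathsf B\Psi^y_{j,k-1}.
\]
The matrix in braces is $O(\beta_kr_k)$. With
$\Phi_j=\beta_j\prod_{l=j+1}^n(I-\beta_l\Lambda)$,
Lemma~\ref{lem:kernel}(a) gives
\[
 \sum_j\|\Psi^x_{j,n}-\Phi_j\Pi\|
 \lesssim r_n\sum_jK(j,n)+\sum_{j,l}K(j,l)\,r_l\,\Ks_\lambda(l,n)\lesssim r_n .
\]
Both $\Psi^x_{j,n}$ and $\Phi_j$ are $O(\beta_n)$. Hence
\[
 \sum_j\Psi^x_{j,n}\Gamma(\Psi^x_{j,n})^\top=S_n+O(\beta_nr_n),\qquad
 S_n=\sum_j\Phi_j\Pi\Gamma\Pi^\top\Phi_j^\top .
\]
These matrices satisfy
$S_k=(I-\beta_k\Lambda)S_{k-1}(I-\beta_k\Lambda)^\top+\beta_k^2\Pi\Gamma\Pi^\top$.
By \eqref{eq:targets}, the difference $E_k=S_k-\beta_k\Sigma^{\rm s}$
obeys, for $k\ge2$,
\begin{equation}\label{eq:lyap-rec}
 E_k=(I-\beta_k\Lambda)E_{k-1}(I-\beta_k\Lambda)^\top
   +(\beta_{k-1}-\beta_k-\iota\beta_{k-1}\beta_k)\Sigma^{\rm s}+O(\beta_k^3).
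\end{equation}
The coefficient of $\Sigma^{\rm s}$ is zero if $b=1$ and is $O(\beta_k/k)$
if $b<1$. Therefore
\[
 \|E_n\|\lesssim\sum_k\Ks_\lambda(k,n)^2\Big(\beta_k+\frac{\one_{\{b<1\}}}{k\beta_k}\Big)
 \lesssim\beta_n\Big(\beta_n+\frac{\one_{\{b<1\}}}{n\beta_n}\Big).
\]
Dividing by $\beta_n$ proves this case.

\smallskip\noindent\emph{The fast iterate.}
Now put $\Phi_j=\alpha_j\prod_{l=j+1}^n(I-\alpha_lA_{22})$. Unrolling the
fast rows gives
\[
 \|\Psi^y_{j,n}-(0,\Phi_j)\|\lesssim(\Ks_\lambda\Kf_\mu)(j,n)\lesssim\beta_n .
\]
Since $\sum_jK(j,n)\lesssim1$, replacing $\Psi^y_{j,n}$ by $(0,\Phi_j)$
changes the unnormalized covariance sum by $O(\beta_n)$. Equation
\eqref{eq:lyap-rec} holds for the new sum with
$(\alpha_k,A_{22},\Sigma^{\rm f},0)$ in place of
$(\beta_k,\Lambda,\Sigma^{\rm s},\iota)$. After division by $\alpha_n$, the
total error is $O(r_n+\alpha_n+(n\alpha_n)^{-1})=O(r_n+\alpha_n)$.

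\smallskip\noindent\emph{The average.}
Here $\sqrt n\,W_j=\sum_{k=j}^n\Psi_{j,k}$. Sum the identity
$\bar A\Psi_{j,k}=D_{k+1}^{-1}(\Psi_{j,k}-\Psi_{j,k+1})$ by parts to get
\[
 \sqrt n\,\bar AW_j-I=\sum_{k=j}^n(D_{k+1}^{-1}-D_k^{-1})\Psi_{j,k}-D_{n+1}^{-1}\Psi_{j,n+1}.
\]
Since $K$ is admissible,
\[
 \sum_j\|\sqrt n\,W_j-\bar A^{-1}\|
 \lesssim\sum_{k\le n}\frac1{k\beta_k}+\frac1{\beta_n}\lesssim\frac1{\beta_n}.
\]
The matrices $\sqrt n\,W_j$ are bounded, so the covariance error is
$O((n\beta_n)^{-1})$.
\end{proof}

\section{Proof of Corollary~\ref{cor:ci}}

The coverage event is $\{m(\bar\vartheta-\vartheta^\star)^2\le t_*^2S^2\}$.
This is a homogeneous quadratic inequality in $m$ independent copies of
$T_n$. When all copies but one are fixed, it defines an interval or the
complement of an interval. Replace the copies one at a time by variables
with law $\N(\E T_n,\Var(T_n))$. By Theorem~\ref{thm:finite}, the
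probability changes by $O(\delta_n)$.

For Gaussian variables the probability is a function of
$\E T_n/\sqrt{\Var(T_n)}$ alone. This function is even and equals
$1-\omega$ at zero. Its second derivative is bounded, as one sees by
differentiating the Gaussian density. Since $\Var(T_n)\to\Sigma>0$, the
remaining error is $O((\E T_n)^2)$. Now apply \eqref{eq:bias}, or the bound
$\E T_n=O(\delta_n)$ in the linear i.i.d.\ case.\hfill$\square$

\end{document}
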